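\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}{Observation}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PS}{\textnormal{\textsc{PathSum}}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}

\title{Forming a Path with Minimum Total Movement:\\ the Approximation Threshold is $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph with $n$ vertices, two terminals $s$ and $t$, and a set of pebbles on the vertices, the \PS{} problem asks for the least total movement after which the pebbles occupy an $s$--$t$ path. It is one of the movement problems introduced by Demaine et al.\ (SODA 2007), who gave an $O(n)$-approximation. The version that minimizes the maximum movement has a constant-factor approximation (Berman et al., APPROX 2011), but the approximability of \PS{} has remained open.

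We determine it up to a factor $n^{\eps}$. We give a polynomial-time $O(\sqrt n)$-approximation, and we prove that a ratio of $n^{1/2-\eps}$ is impossible unless $\Ptime=\NP$, even for maximum degree three. The exponent $1/2$ is also the right one in terms of the number of pebbles and of the diameter. On square grids the threshold is $n^{1/4}$.
\end{abstract}

\section{Introduction}

Mobile sensors are often required to form an unbroken chain between two sites, either to detect intruders who cross the chain or to relay messages along it. Moving costs energy, so the total distance travelled should be small. In the barrier coverage problem the line to be covered is prescribed. In many applications only its two ends are, and the route should be chosen to suit the initial positions of the sensors.

Demaine et al.~\cite{DHM} modelled this task as follows. We are given a connected, undirected, unweighted graph $G=(V,E)$ with $n$ vertices, distinct terminals $s,t\in V$, and $m>\dist(s,t)$ pebbles. Pebble $q$ starts at vertex $x_q$, and several pebbles may share a vertex. A solution specifies final positions $y_q$ such that every vertex of some $s$--$t$ path holds a pebble. Its cost is $\sum_q \dist(x_q,y_q)$. The problem \PS{} is to find a solution of minimum cost. We write $\opt$ for this cost and $\Delta$ for the diameter of $G$.

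\subsection{Our Results and Related Work}

Movement problems have been studied with three objectives: the total movement (min-sum), the largest movement (min-max), and the number of pebbles that move (min-num).

\paragraph*{The Min-Sum model.}
Demaine et al.~\cite{DHM} gave an $O(n)$-approximation for \PS. To our knowledge, neither a ratio of smaller order in $n$ nor a super-constant lower bound has been proved since. Two neighbouring problems are $\NP$-hard to approximate within $n^{1-\eps}$: making all the pebbles connected~\cite{DHM}, and making them form an $s$--$t$ cut (Bil\`o et al.~\cite{BGLP}). Movement problems have also been classified by parameterized complexity~\cite{DHMarx}, and geometric versions of the connectivity problem were recently studied by Hanaka et al.~\cite{HHOWW}.

We show that the threshold for \PS{} is $\sqrt n$.
\begin{itemize}
\item There is a deterministic polynomial-time algorithm with approximation ratio
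\[O\big(\min\{\sqrt{\Delta},\sqrt m,\opt\}\big),\]
which is always $O(\sqrt n)$ (Theorem~\ref{thm:alg}).
\item Unless $\Ptime=\NP$, none of the ratios $n^{1/2-\eps}$, $\Delta^{1/2-\eps}$, $m^{1/2-\eps}$ and $\opt^{1-\eps}$ is achievable in polynomial time, for any $\eps>0$ (Theorem~\ref{thm:hard}).
\item On a square grid the algorithm has ratio $O(n^{1/4})$, and this exponent is optimal too (Theorem~\ref{thm:grid}).
\end{itemize}
The running time is a polynomial of high degree, which we have not tried to reduce.

The algorithm loosely resembles an approach that Gaspers, Gudmundsson, Mestre and R\"ummele~\cite{GGMR} developed for min-sum barrier coverage on a line. They use dynamic programming to optimize over solutions that take the sensors in left-to-right order. To relate these to arbitrary solutions, they \emph{untangle} crossing pairs and charge the extra cost to the movement of the sensors involved. A graph comes with no left-to-right order, so our dynamic program has to choose one as it builds the route. A crossing is then a place where distant parts of the route rely on the same pebbles, and we untangle the output of the dynamic program rather than the optimum.

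\paragraph*{The Min-Max and Min-Num models.}
The min-num version of path formation is solvable in polynomial time~\cite{DHM}. For the min-max objective, Berman, Demaine and Zadimoghaddam~\cite{BDZ} gave constant-factor approximations for connecting any constant number of terminals. We owe to their work the idea of checking the supply of pebbles only locally along a path and removing the remaining conflicts by shortcuts. A min-max guarantee allows every pebble on the path to move, so by itself it gives only a linear ratio for \PS. We need to control the \emph{number} of pebbles that move as well, and in particular the number that a shortcut forces to move.

\section{Approximation by Ordered Plans}\label{sec:alg}

A \emph{hole} is a vertex at which no pebble starts. At every other vertex we single out one of its pebbles as the \emph{resident}. For $X\subseteq V$, let $p(X)$ be the number of pebbles that start in $X$. An \emph{assignment} is an injective map $\mu$ from a set of vertices to the pebbles. We say that $\mu(v)$ \emph{serves} $v$, at cost $\dist(v,x_{\mu(v)})$. Solving \PS{} amounts to finding an $s$--$t$ path and a cheap assignment that serves its vertices. For a walk $W$, both its number of vertices $|W|$ and its number of holes are counted with multiplicity.

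\begin{obs}\label{obs:resident}
For every path $P$ with at most $m$ vertices, some cheapest assignment serving $P$ serves each non-hole of $P$ by its resident.
\end{obs}
\begin{proof}
Suppose a non-hole $v$ of $P$ is not served by its resident $q$. If $q$ is unused, let it serve $v$. If $q$ serves $w$, exchange the pebbles of $v$ and $w$. By the triangle inequality the cost does not increase, and more vertices are now served by their residents.
\end{proof}

Fix an integer $r\ge1$, the \emph{scale}. It will eventually be about $\sqrt n$ or smaller. Our aim is a route on which $O(\opt)$ pebbles move a distance $O(r)$ each, and only $O(\opt/r)$ other pebbles move at all.

\paragraph*{Zones and blocks.}
For $z\in V$ and an integer $g\ge0$, the \emph{zone} $Z(z,g)$ is the set of vertices that can be reached from $z$ by a walk with at most $9r$ vertices and at most $g$ holes.

A \emph{chain} is a sequence of \emph{blocks} $1,\dots,N$. Block $a$ has a centre $z_a$, a budget $g_a\in\{0,\dots,n\}$, the zone $Z_a=Z(z_a,g_a)$, and a walk $W_a$ inside $Z_a$ with at most $g_a$ holes. We require that $W_1$ starts at $s$, that $W_N$ ends at $t$, and that an edge joins the last vertex of $W_a$ to the first vertex of $W_{a+1}$. We also require $|W_a|=16r$ for $a<N$, and $1\le|W_N|\le16r$. The \emph{size} of the chain is $\sum_a|W_a|$. We put $Z_a=\emptyset$ for $a\notin[1,N]$, and $Z_I=\bigcup_{a\in I}Z_a$ for a set $I$ of blocks.

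Block $a$ \emph{crosses} block $b$ if $b\ge a+5$ and $Z_a\cap Z_b\neq\emptyset$. It is \emph{tangled} if it crosses some block, and \emph{regular} if it crosses no block $b\le a+8$. Every untangled block is regular. A dynamic program with bounded memory can test regularity, though it cannot test whether a block is tangled.

\paragraph*{Classes and plans.}
We group the vertices according to the nearby zones that contain them. A \emph{type} is a nonempty set $\tau$ of blocks with $\max\tau-\min\tau\le4$. With $\ell=\max\tau$, its \emph{class} is
\[
C_\tau=\big\{v\in V:\ \{c\in[\ell-4,\ell+4]: v\in Z_c\}=\tau\big\}.
\]
For $a\in\tau$, let $\nu_{a,\tau}$ be the number of visits of $W_a$ to non-holes of $C_\tau$.

An \emph{ordered plan}, or just \emph{plan}, is a chain together with integers $f_a\in[0,|W_a|]$ for all blocks $a$, and integers $u_{a,\tau}\ge0$ for all types $\tau$ and all $a\in\tau$. The intention is that block $a$ takes $u_{a,\tau}$ pebbles from $C_\tau$ and leaves $f_a$ vertices to be served from far away. These numbers must satisfy three conditions.
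\begin{description}
\item[(P1)] If $a$ is regular, then $u_{a,\tau}\ge\nu_{a,\tau}$ for all $\tau\ni a$, and $f_a+\sum_{\tau\ni a}u_{a,\tau}=|W_a|$. Otherwise all $u_{a,\tau}$ are zero.
\item[(P2)] For every type $\tau$, we have $\sum_{a\in\tau}u_{a,\tau}\le p(C_\tau)$.
\item[(P3)] For every nonempty interval $I$ of at most nine blocks,
\[
\sum_{a\in I}\big(|W_a|-f_a\big)\;+\sum_{\tau:\,\tau\cap I\ne\emptyset}\ \ \sum_{a\in\tau,\ a<\min I}u_{a,\tau}\ \le\ p(Z_I).
\]
\end{description}
Condition (P3) says that $Z_I$ still has enough pebbles for $I$ after the preceding blocks have taken theirs. The \emph{value} of the plan is $\bar g+r\bar f$, where $\bar g=\sum_a g_a$ and $\bar f=\sum_a f_a$.

Section~\ref{ssec:quality} converts solutions into plans and plans into solutions. Section~\ref{ssec:compute} shows how to find a plan of minimum value.

\subsection{Quality of Ordered Plans}\label{ssec:quality}

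Fix an optimal path $P^*$ with an assignment $\mu^*$ as in Observation~\ref{obs:resident}, and let $k^*=|P^*|$. We first show that each block can be paid for by the movement that the optimum makes into it.

\begin{lemma}\label{lem:exists}
For every scale $r$ there is a plan of size $k^*$ and value at most $2\,\opt$.
\end{lemma}
\begin{proof}
Cut $P^*$ into paths $W_1,\dots,W_N$ of the required sizes, and let $z_a$ be a middle vertex of $W_a$. Let $D_a$ be the cost at which $\mu^*$ serves $W_a$, and let $h_a$ be the number of holes of $W_a$. Each hole costs at least one, so $h_a\le D_a$. Put $g_a=\min\{D_a,n\}$. Then $h_a\le g_a$. Also $Z_a=Z(z_a,D_a)$, since any walk can be shortened to a path.

Each vertex of $W_a$ is reached from $z_a$ by a subpath with at most $8r+1$ vertices, so $W_a$ lies in $Z_a$. Call a vertex $v$ of $W_a$ \emph{near} if it is served from a distance $\delta<r$. We claim that $\mu^*(v)$ then starts in $Z_a$. This is clear if $v$ is not a hole. If $v$ is a hole, go from $z_a$ to $v$ along $W_a$ and continue on a shortest path to the start of $\mu^*(v)$. This walk has at most $9r$ vertices and at most $h_a+\delta-1$ holes. The latter number is at most $D_a$, because $v$ costs $\delta$ and the other $h_a-1$ holes cost at least one each.

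Let $f_a$ be the number of vertices of $W_a$ that are not near. For regular $a$, let $u_{a,\tau}$ be the number of near vertices of $W_a$ whose pebbles start in $C_\tau$. Condition (P1) holds because non-holes are served by their residents and the classes $C_\tau$ with $\tau\ni a$ partition $Z_a$ (Observation~\ref{obs:partition} below). The left side of (P2) counts distinct pebbles that start in $C_\tau$. The left side of (P3) counts distinct pebbles that start in $Z_I$, since $C_\tau\subseteq Z_I$ whenever $\tau$ meets $I$. Finally $g_a+rf_a\le2D_a$, and $\sum_aD_a=\opt$.
\end{proof}

The converse direction is harder, since blocks that cross may count the same pebble twice. We begin with three facts that hold for every chain.

\begin{obs}\label{obs:zone}
Any two vertices of $Z_a$ are joined by a walk inside $Z_a$ with at most $18r$ vertices and at most $2g_a$ holes.
\end{obs}
\begin{proof}
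A walk that witnesses membership in $Z_a$ stays inside $Z_a$. Join two such walks at $z_a$.
\end{proof}

\begin{obs}\label{obs:partition}
If $a$ is regular, then the classes $C_\tau$ with $\tau\ni a$ partition $Z_a$.
\end{obs}
\begin{proof}
These classes are subsets of $Z_a$. Let $v\in Z_a$, and let $\ell$ be the last block in $[a,a+4]$ whose zone contains $v$. If $v\in C_\tau$ and $a\in\tau$, then necessarily $\max\tau=\ell$, and so $\tau=\{c\in[\ell-4,\ell]:v\in Z_c\}$. Conversely, this type contains $a$. Its class contains $v$, because by regularity $v\notin Z_c$ for $\ell<c\le a+8$, and $\ell+4\le a+8$.
\end{proof}

\begin{obs}\label{obs:classes}
Suppose that $\tau$ contains an untangled block $a$, and let $v\in C_\tau$. Then for all $c\ge a$ we have $v\in Z_c$ if and only if $c\in\tau$. Moreover, distinct types that contain untangled blocks have disjoint classes.
\end{obs}
\begin{proof}
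For $c\in[a,a+4]$ the first statement follows from the definition of $C_\tau$. For $c\ge a+5$ both sides are false. Hence $\max\tau$ is the last block of the whole chain whose zone contains $v$. So $v$ determines $\max\tau$, and therefore $\tau$.
\end{proof}

\paragraph*{The untangling process.}
We construct a sequence of blocks, the \emph{route}, which starts at block $1$ and stops on reaching block $N$. Suppose the current block is $a<N$. If $a$ is untangled, the route steps to $a+1$. Otherwise it takes the following \emph{shortcut}; see Figure~\ref{fig:shortcut}.
\begin{enumerate}
\item Let $b$ be the last block that $a$ crosses. The \emph{reservoir} of the shortcut is the interval $I=[b-4,\min\{b+4,N\}]$.
\item Let the \emph{exit} $e$ be the last block whose zone meets $Z_I$. Choose $c\in I$ with $Z_c\cap Z_e\ne\emptyset$, taking $c=e$ if $e\in I$.
\item The route jumps from $a$ to $b$, steps through consecutive blocks (forwards or backwards) from $b$ to $c$, and jumps to $e$ if $e\neq c$. The new current block is $e$.
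\end{enumerate}
Note that $a<\min I$ and $\max I\le e$, so no block is repeated. The reservoir extends to both sides of $b$ while the route uses only one side. This surplus will pay for the jumps.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.72]
\draw[gray] (-1,0)--(17,0);
\foreach \i in {0,...,16} \fill (\i,0) circle (2pt);
\draw[rounded corners,dashed] (3.6,-0.85) rectangle (12.4,0.35);
\draw[very thick,->] (-1,0)--(0.9,0);
\draw[very thick,->] (1,0.1) to[bend left=35] (7.95,0.12);
\draw[very thick,->] (8,0)--(10.9,0);
\draw[very thick,->] (11,0.1) to[bend left=45] (14.95,0.12);
\draw[very thick,->] (15,0)--(17,0);
\node at (1,-0.45) {$a$}; \node at (8,-0.45) {$b$};
\node at (11,-0.45) {$c$}; \node at (15,-0.45) {$e$};
\node at (8,-1.3) {reservoir $I$};
\end{tikzpicture}
\caption{A shortcut. Dots are blocks, and arcs join blocks whose zones meet.}
\label{fig:shortcut}
\end{figure}

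The blocks $a,b,\dots,c,e$ of a shortcut are \emph{transit} blocks. The other blocks of the route are \emph{kept}. Kept blocks are untangled and belong to no reservoir.

The route gives an $s$--$t$ walk in $G$. A step between blocks $j$ and $j+1$ uses the edge that joins $W_j$ to $W_{j+1}$, and a jump uses a common vertex of the two zones. In a kept block $j$ we follow $W_j$. In a transit block we join the vertex of arrival to the vertex of departure by a walk from Observation~\ref{obs:zone}, its \emph{transit walk}. Here we arrive in block $1$ at $s$ and depart from block $N$ at $t$. Let $U$ be the vertex set of the resulting walk.

\begin{obs}\label{obs:separate}
The sets $Z_I$ of distinct reservoirs are disjoint. A kept block whose zone meets $Z_I$ precedes $I$.
\end{obs}
\begin{proof}
All later reservoirs, and all kept blocks that do not precede $I$, lie after the exit $e$. No zone after $e$ meets $Z_I$.
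\end{proof}

For a reservoir $I$, consider all transit blocks whose zones meet $Z_I$, and let $T_I$ be the set of vertices on their transit walks. These blocks include those of the shortcut that defines $I$.

\begin{obs}\label{obs:count}
Every reservoir $I$ satisfies $|T_I|\le\sum_{j\in I}|W_j|$. Consequently $|U|$ is at most the size of the chain.
\end{obs}
\begin{proof}
Let $a,b,c,e$ describe the shortcut of $I$. No block after $e$ contributes to $T_I$, and the transit blocks in $[a,e]$ are those of this shortcut. Suppose that a transit block $j<a$ contributes. By Observation~\ref{obs:separate} it is not in an earlier reservoir. Nor is it the first block of an earlier shortcut: the last block it crosses would then be at most $a$, so its zone would miss $Z_I$. Hence $j$ is the exit of an earlier shortcut and is untangled. This gives $j\ge\min I-4\ge a-3$. Exits of distinct shortcuts differ by at least five, so there is at most one such $j$.

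\smallskip\noindent\emph{Case 1: $b+4<N$.} At most eight blocks contribute: $j$, $a$, $e$, and at most five from $b$ to $c$. So $|T_I|\le8\cdot18r=9\cdot16r$, and $I$ consists of nine blocks of size $16r$.

\smallskip\noindent\emph{Case 2: $N=b+i$ with $0\le i\le4$.} Now $c=e=N$, so at most $i+3$ blocks contribute. The reservoir has at least $i+4$ blocks of size $16r$, and $18(i+3)\le16(i+4)$.

\smallskip
Finally, $U$ is covered by the kept walks and the sets $T_I$. The reservoirs are disjoint and contain no kept block, so the bound on $|U|$ follows.
\end{proof}

We can now charge the cost of serving $U$ to the budgets of the blocks.

\begin{lemma}\label{lem:untangle}
Let $U$ be obtained by untangling a plan. There is an assignment of cost at most $378\,r\bar g$ that serves all but at most $\bar f$ vertices of $U$.
\end{lemma}
\begin{proof}
We build the assignment in three stages.

\smallskip\noindent\emph{Stage 1: kept blocks.}
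Call a type \emph{active} if it contains a kept block. By Observation~\ref{obs:classes}, active types have disjoint classes. Together with Observation~\ref{obs:partition}, this shows that a kept walk $W_a$ visits the class of an active type $\tau$ only if $a\in\tau$. Hence at most $\sum_{a\in\tau\text{ kept}}\nu_{a,\tau}$ non-holes of $C_\tau$ lie on kept walks. By (P1) and (P2) we can choose a set $R_\tau$ of exactly $\sum_{a\in\tau\text{ kept}}u_{a,\tau}$ pebbles that start in $C_\tau$ and include the residents of all these non-holes. The sets $R_\tau$ are disjoint.

Serve each non-hole of a kept walk by its resident. From the rest of $R_\tau$, give $u_{a,\tau}-\nu_{a,\tau}$ pebbles to each kept $a\in\tau$. If $W_a$ has $h_a$ holes, then by (P1) and Observation~\ref{obs:partition} block $a$ receives
\[
(|W_a|-f_a)-(|W_a|-h_a)=h_a-f_a
\]
pebbles, all starting in $Z_a$. Each kept block in turn uses its pebbles for the holes of $W_a$ that are not yet served. At most $f_a$ of them remain unserved. Block $a$ moves at most $g_a$ pebbles, each by at most $18r$.

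\smallskip\noindent\emph{Stage 2: residents of transit walks.}
Let $T$ be the set of vertices of $U$ that lie on no kept walk. Serve each non-hole of $T$ by its resident, unless that pebble was moved in Stage~1. Call the other vertices of $T$ \emph{vacant}. A vacant vertex is a hole of a transit walk or has lost its resident. So the number of vacant vertices is at most
\[
\sum_{a\text{ transit}}2g_a+\sum_{a\text{ kept}}g_a\le2\bar g .
\]

\smallskip\noindent\emph{Stage 3: vacant vertices.}
For a reservoir $I$, let $F_I$ be the set of pebbles that start in $Z_I$ and belong to no $R_\tau$. These sets are disjoint by Observation~\ref{obs:separate}. Suppose some pebble of $R_\tau$ starts at a vertex $v\in Z_I$. Every kept $a\in\tau$ has $v\in Z_a$, so $a<\min I$ by Observation~\ref{obs:separate}. Then $\tau$ meets $I$ by Observation~\ref{obs:classes}. Thus all of $|R_\tau|$ is counted in the double sum of (P3). With Observation~\ref{obs:count} we obtain
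\[
|F_I|\ \ge\ \sum_{j\in I}\big(|W_j|-f_j\big)\ \ge\ |T_I|-\sum_{j\in I}f_j .
\]
A pebble of $F_I$ that is already in use was assigned in Stage~2, so it serves its own starting vertex $v\in T\cap Z_I$. This vertex lies on a transit walk whose zone meets $Z_I$, and is therefore a non-vacant vertex of $T_I$. It follows that the number of unused pebbles in $F_I$ is at least the number of vacant vertices of $T_I$, minus $\sum_{j\in I}f_j$.

Each reservoir in turn uses these pebbles for the vacant vertices of $T_I$ that are not yet served. At most $\sum_{j\in I}f_j$ of them remain unserved. Each move can be routed through at most nine zones of $I$ and one further zone, so it costs at most $180r$ by Observation~\ref{obs:zone}.

\smallskip
Every vacant vertex lies in some $T_I$. Since the reservoirs are disjoint and contain no kept block, at most $\bar f$ vertices remain unserved in total. The cost is at most $18r\bar g+180r\cdot2\bar g=378\,r\bar g$.
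\end{proof}

\subsection{Computing Good Ordered Plans}\label{ssec:compute}

A plan records how many pebbles each block takes from each class, but not which ones. This is what makes a left-to-right dynamic program possible.

\begin{lemma}\label{lem:dp}
Given $k\le n$ and $r\le 2n$, we can find in polynomial time a plan of minimum value among those of size $k$ and scale $r$, or decide that there is none.
\end{lemma}
\begin{proof}
The numbers $N$ and $|W_a|$ are determined by $k$ and $r$. The \emph{record} of block $a$ consists of $z_a$, $g_a$, $f_a$, the first and last vertices of $W_a$, and the numbers $u_{a,\tau}\le k$. At most $48$ types contain $a$, so there are $n^{O(1)}$ possible records. A zone can be computed by a search over triples consisting of a vertex, a number of steps and a number of holes.

The records of blocks $a-4,\dots,a+8$ determine whether $a$ is regular, as well as all classes $C_\tau$ with $\tau\ni a$. Given these records, we must decide whether a suitable walk $W_a$ exists. It must lie in $Z_a$, have the prescribed size and ends, and contain at most $g_a$ holes. If $a$ is regular, it must also satisfy $\nu_{a,\tau}\le u_{a,\tau}$ for all $\tau\ni a$. This is a reachability problem whose states consist of the current vertex and at most $50$ counters: one for steps, one for holes and one for each class. Each counter is at most $k$, so the problem has polynomial size.

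The remaining parts of (P1)--(P3), and the adjacency of consecutive walks, depend on the records alone. Thus each requirement on a plan can be tested in polynomial time from at most $13$ consecutive records.

For a tuple $\sigma$ of $\min\{a,12\}$ records, consider the sequences of records for blocks $1,\dots,a$ that end with $\sigma$ and pass every test involving only these blocks. Let $A[a,\sigma]$ be the minimum of $\sum_{j\le a}(g_j+rf_j)$ over them. We obtain $A[a+1,\cdot]$ from $A[a,\cdot]$ by trying each record for block $a+1$ and running the tests whose last block is $a+1$. The table has polynomial size, and an optimal plan is recovered from $A[N,\cdot]$ by backtracking.
\end{proof}

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm for \PS{} that returns a solution of cost $O\big(\min\{\sqrt\Delta,\sqrt m,\opt\}\big)\cdot\opt$. In particular, it is an $O(\sqrt n)$-approximation.
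\end{theorem}
\begin{proof}
For each $k\le\min\{n,m\}$ and each $r\le2n$, compute a plan by Lemma~\ref{lem:dp}, if one exists, and untangle it. By Observation~\ref{obs:count} we have $|U|\le k\le m$, so we can compute a cheapest assignment serving all of $U$ by bipartite matching. This is a solution, since $U$ contains an $s$--$t$ path. Return the best solution found.

Consider the iterations with $k=k^*$. By Lemma~\ref{lem:exists}, $\bar g\le2\,\opt$ and $\bar f\le\lfloor2\,\opt/r\rfloor$. Take the assignment of Lemma~\ref{lem:untangle}, and suppose that it leaves $\varphi\le\bar f$ vertices unserved. It uses $|U|-\varphi\le k^*-\varphi$ pebbles, so at least $\varphi$ of the $k^*$ pebbles of $\mu^*$ are unused. Send $\varphi$ of them to their destinations on $P^*$, at total cost at most $\opt$, and from there to the unserved vertices. Both $P^*$ and $U$ are connected, contain $s$ and have at most $m$ vertices. So the second leg of each trip has length at most $L=\min\{\Delta,2m\}$. The cost in this iteration is therefore at most
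\[
(756\,r+1)\,\opt+L\left\lfloor\frac{2\,\opt}{r}\right\rfloor .
\]
For $r=\lceil\sqrt L\,\rceil$ this is $O(\sqrt L)\cdot\opt$. If $\opt<n$, then $r=2\,\opt+1$ is also tried, and it gives cost $O(\opt^2)$. If $\opt\ge n$, the first bound is already $O(\opt^2)$.
\end{proof}

\section{Inapproximability Results}\label{sec:hard}

Sending one pebble across $d$ holes costs about $d$, whereas occupying all of them costs $\Omega(d^2)$. The reduction exploits this difference. Its underlying structure is the standard encoding of satisfiability by paths with forbidden pairs, due to Gabow, Maheshwari and Osterweil~\cite{GMO}.

\begin{theorem}\label{thm:hard}
Let $0<\eps<1/2$. Unless $\Ptime=\NP$, no polynomial-time algorithm approximates \PS{} within any of the factors $n^{1/2-\eps}$, $\Delta^{1/2-\eps}$, $m^{1/2-\eps}$ or $\opt^{1-\eps}$. This holds for graphs of maximum degree three with at most one pebble per vertex.
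\end{theorem}
\begin{proof}
Take a \textsc{3-Sat} formula with $c$ clauses, none of which contains complementary literals. Number the literal occurrences $1,\dots,3c$. We may assume that $c$ is large. Put $d=c^{\lceil4/\eps\rceil}$ and $\ell=d^2$.

Create disjoint paths $J_0,\dots,J_c$ with six vertices each. Let $s$ be the first vertex of $J_0$ and $t$ the last vertex of $J_c$. For the $j$-th literal of clause $i$, add a \emph{lane}: a path with $(3c+1)\ell$ edges from vertex $3+j$ of $J_{i-1}$ to vertex $j$ of $J_i$. For each pair $\alpha,\beta$ of complementary occurrences, take the vertex $\beta\ell$ steps along lane $\alpha$ and the vertex $\alpha\ell$ steps along lane $\beta$. Call these two vertices \emph{partner ports}, and join them by a \emph{link}, a path with $d$ new interior vertices. Ports and interior vertices of links are holes. Every other vertex has one pebble. The maximum degree is three, and $n=O(c^2d^2)$.

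Suppose the formula is satisfiable. Take the $s$--$t$ path that follows the lane of one true literal in each clause. Its holes are at most $3c^2$ ports, whose partners lie on unused lanes. Serve each of these ports from a lane neighbour of its partner, at cost $d+2$. These pebbles are distinct, so $\opt\le6c^2d$.

Suppose the formula is unsatisfiable, and let $P$ be the path of any solution. There are two cases.
\begin{itemize}
\item \textbf{$P$ uses a link.} The $i$-th interior vertex of that link is at distance at least $\min\{i,d+1-i\}$ from every pebble. So the cost is at least $d^2/4$.
\item \textbf{$P$ uses no link.} Then $P$ contains a whole lane of every clause. Two of these lanes belong to complementary literals, since otherwise the formula could be satisfied. Let $v$ and $v'$ be their partner ports. Every pebble at distance less than $\ell$ from $v$ starts on one of these two lanes, so it is the resident of a vertex of $P$. By Observation~\ref{obs:resident}, the cost is at least $\ell=d^2$.
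\end{itemize}
Hence $\opt\ge d^2/4$. Since $c^2\le d^{\eps/2}$, the ratio of the two bounds is at least $d^{1-\eps/2}/24$. On the other hand,
\[
n^{1/2-\eps}=O(c\,d^{1-2\eps})=o(d^{1-\eps/2})
\qquad\text{and}\qquad
(6c^2d)^{1-\eps}=o(d^{1-\eps/2}).
\]
As $\Delta,m\le n$, an algorithm with any of the four ratios would return a solution of cost less than $d^2/4$ exactly when the formula is satisfiable.
\end{proof}

\section{Square Grids}\label{sec:grid}

A natural model of sensors in an open field is the $w\times w$ grid graph. Here $\Delta<2w$, so Theorem~\ref{thm:alg} gives ratio $O(\sqrt w)=O(n^{1/4})$. To prove a matching lower bound we use the following planar problem.

\begin{center}
\begin{tabular}{|r p{0.78\textwidth}|}
\hline
\multicolumn{2}{|l|}{\textsc{Switch-Path}}\\
\textit{Instance:} & A simple plane graph $H$ of maximum degree four, vertices $s$ and $t$, and a set of other vertices of degree four, the \emph{switches}. The edges at each switch are split into two pairs of cyclically consecutive edges, its \emph{turns}.\\
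\textit{Problem:} & Is there a simple $s$--$t$ path that follows a turn at every switch it visits?\\
\hline
\end{tabular}
\end{center}
Call such a path \emph{legal}.

\begin{lemma}\label{lem:switch}
\textsc{Switch-Path} is $\NP$-hard.
\end{lemma}
\begin{proof}
Kratochv\'il, Lubiw and Ne\v{s}et\v{r}il~\cite{KLN} proved that the following problem is $\NP$-complete: given a drawing of a $3$-regular graph in the plane and two vertices $s,t$, decide whether there is an $s$--$t$ path no two of whose edges cross.

Subdivide the edges of such a drawing so that the four ends of each pair of crossing edges are new vertices, private to that crossing. Replace each crossing by a wheel with centre $o$ and rim $v_0,v_1,v_2,v_3$, with indices modulo four. Attach the four half-edges to the rim vertices in cyclic order, as their \emph{outer} edges. Make each $v_i$ a switch. One of its turns consists of its outer edge and $v_iv_{i+1}$, and the other of $v_iv_{i-1}$ and $v_io$.

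A legal path that enters the wheel at $v_i$ must continue as $v_i,v_{i+1},o,v_j,v_{j-1}$ for some $j$, and then leave. It is simple only if $j=i+3$. So it leaves at $v_{i+2}$, opposite its entry, and has used every vertex of the wheel. Legal paths therefore correspond exactly to noncrossing paths.
\end{proof}

\begin{theorem}\label{thm:grid}
Let $0<\eps<1/2$. Unless $\Ptime=\NP$, no polynomial-time algorithm approximates \PS{} on the $w\times w$ grid within $w^{1/2-\eps}$ or within $m^{1/2-\eps}$, even with at most one pebble per vertex.
\end{theorem}
\begin{proof}
Take an instance $H$ of \textsc{Switch-Path}, which we may assume is connected. A connected plane graph of maximum degree four has a planar drawing with the same embedding, with vertices at integer points and edges along grid lines. Such a drawing of polynomial size can be found in polynomial time~\cite{Tam}. Place it in $[1,K-1]^2$, where we may assume that $K$ is large. Put $d=5K^{\lceil4/\eps\rceil}$ and $\ell=d^2$. Scale the drawing by $10\ell$, and let $G$ be the grid on $\{0,\dots,10\ell K\}^2$.

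Around each switch use local coordinates $(\alpha,\beta)$ with the switch at the origin, reflected if necessary so that its turns join north to east and south to west. Replace the part of the drawing within distance $d$ of the switch by the polygonal line $(0,d),(d,d),(d,0)$ and its reflection through the origin; see Figure~\ref{fig:switch}. Let $X$ be the resulting subgraph of $G$. Put one pebble on each vertex of $X$, except at the two \emph{ports} $\pm(d,d)$ of each switch. There are at most $K^2$ switches, and both $w$ and $m$ are $O(K^2d^2)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[dashed] (-2,-2) rectangle (2,2);
\draw[very thick] (0,2.4)--(0,0.5)--(0.5,0.5)--(0.5,0)--(2.4,0);
\draw[very thick] (0,-2.4)--(0,-0.5)--(-0.5,-0.5)--(-0.5,0)--(-2.4,0);
\draw[fill=white] (0.5,0.5) circle (3pt) node[above right] {\small$(d,d)$};
\draw[fill=white] (-0.5,-0.5) circle (3pt);
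\node[right] at (2,2) {\small$(2\ell,2\ell)$};
\end{tikzpicture}
\caption{The box of a switch, with its two strands and their ports.}
\label{fig:switch}
\end{figure}

If $H$ has a legal path, follow it in $X$. It contains at most one port of each switch. Serve that port from a neighbour in $X$ of the opposite port. This shows that $\opt\le4dK^2$.

Conversely, suppose that some $s$--$t$ path $P$ of $G$ can be served at cost less than $d^2/50$. We construct a legal path in three steps.

\smallskip\noindent\emph{Step 1: $P$ stays close to $X$.}
Every vertex of $P$ is at distance less than $d/5$ from $X$. Otherwise, since $s\in X$, the path has vertices at each of the distances $1,\dots,d/5$ from $X$, and serving these costs at least $d^2/50$.

The \emph{box} of a switch is $[-2\ell,2\ell]^2$. Within it, $X$ consists of two \emph{strands}, one with $\alpha+\beta\ge d$ and one with $\alpha+\beta\le-d$. The only other parts of $X$ within distance $\ell$ of the box are the straight continuations of the strands. So a maximal subpath of $P$ in the box stays at distance less than $d/5$ from a single strand. Each of its ends lies on the boundary of the box, at distance less than $d/5$ from an end of that strand. If its two ends are near different ends of the strand, we say that it \emph{traverses} the strand.

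\smallskip\noindent\emph{Step 2: $P$ traverses at most one strand of each switch.}
Call $\alpha-\beta$ the \emph{level} of a vertex, and define
\[
\psi(\alpha,\beta)=\max\big\{0,\ \min\{\ell-|\alpha-\beta|,\ 3\ell-|\alpha+\beta|\}\big\}.
\]
This function is nonnegative, vanishes outside the box, and changes by at most one along an edge. Hence serving $P$ costs at least $\sum_{v\in P}\psi(v)-\sum_q\psi(x_q)$.

Within distance $d/5$ of a strand we have $|\alpha+\beta|\le|\alpha-\beta|+3d$, and so $\psi=\max\{0,\ell-|\alpha-\beta|\}$ there. A strand has exactly one vertex on each level in $[-\ell,\ell]$, and its port has level $0$. Since $\sum_{|j|\le\ell}(\ell-|j|)=\ell^2$, we get $\sum_q\psi(x_q)=2\ell^2-2\ell$. A traversal contains a vertex on each of these levels. If both strands were traversed, we would have $\sum_{v\in P}\psi(v)\ge2\ell^2$, and the cost would be at least $2\ell>d^2/50$.

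\smallskip\noindent\emph{Step 3: projecting $P$ onto $X$.}
Replace each maximal subpath in a box that is not a traversal by the boundary segment between its ends. The resulting $s$--$t$ walk $P'$ is still at distance less than $d/5$ from $X$ throughout. It comes within distance $d$ of a port only if $P$ traverses the strand of that port.

Map each vertex of $P'$ to a nearest vertex of $X$. Consecutive images are at distance less than $2d/5$. Now $X$ is a union of length-$d$ edges of the coarse grid $d\mathbb Z^2$, and disjoint edges of this kind are at distance at least $d$. So consecutive images lie on the same coarse edge or on two that touch, and they are joined in $X$ by a path of length less than $2d/5$. We obtain an $s$--$t$ walk in $X$ that stays within distance $3d/5$ of $P'$. By Step~2 it contains at most one port of each switch. A simple $s$--$t$ path inside this walk corresponds to a legal path of $H$.

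\smallskip
Thus $\opt\ge d^2/50$ if $H$ has no legal path. The ratio of the two bounds is $d/(200K^2)\ge d^{1-\eps/2}/200$. Both $w^{1/2-\eps}$ and $m^{1/2-\eps}$ are $O(Kd^{1-2\eps})=o(d^{1-\eps/2})$, and the theorem follows from Lemma~\ref{lem:switch}.
\end{proof}

\section{Conclusion}

Unless $\Ptime=\NP$, the optimal exponent of $n$ in the approximation ratio of \PS{} is $1/2$ for general graphs and $1/4$ for square grids, and one algorithm attains both. Three questions remain.
\begin{enumerate}
\item Can the ratio $O(\sqrt n)$ be reached with a running time of low degree?
\item Does the same threshold hold when the pebbles must connect any constant number of terminals?
\item Is there an $O(\sqrt m)$-approximation for unit-range sensors that move freely in the Euclidean plane? Our budgets rely on every hole costing at least one unit of movement, which fails when gaps can be arbitrarily small.
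\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BDZ} P.~Berman, E.~D. Demaine and M.~Zadimoghaddam. $O(1)$-approximations for maximum movement problems. In \emph{Proc.\ APPROX 2011}, pages 62--74.

\bibitem{BGLP} D.~Bil\`o, L.~Gual\`a, S.~Leucci and G.~Proietti. Exact and approximate algorithms for movement problems on (special classes of) graphs. In \emph{Proc.\ SIROCCO 2013}, pages 322--333. Full version: arXiv:1407.0628.

\bibitem{DHM} E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, A.~S. Sayedi-Roshkhar, S.~Oveisgharan and M.~Zadimoghaddam. Minimizing movement. \emph{ACM Transactions on Algorithms}, 5(3), Article 30, 2009. Preliminary version in \emph{Proc.\ SODA 2007}, pages 258--267.

\bibitem{DHMarx} E.~D. Demaine, M.~Hajiaghayi and D.~Marx. Minimizing movement: fixed-parameter tractability. \emph{ACM Transactions on Algorithms}, 11(2), Article 14, 2014.

\bibitem{GMO} H.~N. Gabow, S.~N. Maheshwari and L.~J. Osterweil. On two problems in the generation of program test paths. \emph{IEEE Transactions on Software Engineering}, SE-2(3):227--231, 1976.

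\bibitem{GGMR} S.~Gaspers, J.~Gudmundsson, J.~Mestre and S.~R\"ummele. Barrier coverage with non-uniform lengths to minimize aggregate movements. arXiv:1709.10285, 2017.

\bibitem{HHOWW} T.~Hanaka, N.~Honorato-Droguett, H.~Ono, S.~Wolf and A.~Wolff. Moving geometric objects to render their intersection graph connected or locally dense. arXiv:2609.22958, 2026.

\bibitem{KLN} J.~Kratochv\'il, A.~Lubiw and J.~Ne\v{s}et\v{r}il. Noncrossing subgraphs in topological layouts. \emph{SIAM Journal on Discrete Mathematics}, 4(2):223--244, 1991.

\bibitem{Tam} R.~Tamassia. On embedding a graph in the grid with the minimum number of bends. \emph{SIAM Journal on Computing}, 16(3):421--444, 1987.

\end{thebibliography}
\end{document}
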